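\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Conservative Variance Estimation: Does It Pay To Be Non-Quadratic?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Neyman's variance estimator for randomized experiments is admissible among all conservative estimators, quadratic or not: none of them has a bias that is never larger and sometimes smaller. For real-valued outcomes the same is true, under any finite design and any pattern of interference, of every quadratic estimator that is admissible among quadratic estimators in the sense of \cite{HMS}. Their semidefinite programs hence decide admissibility in the class of all estimators. Under linear restrictions on the potential outcomes the result persists for Borel-measurable competitors of polynomial growth. We also show that quadratic estimators do not form a complete class, and that the general result fails for bounded outcomes.
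\end{abstract}

\section{Introduction}

\cite{Neyman} found that the variance of the difference in means in a randomized experiment depends on pairs of potential outcomes that are never observed together. He therefore proposed a variance estimator that is \emph{conservative}, i.e., whose bias is nonnegative whatever the potential outcomes are. \cite{HMS} have built a theory of conservative estimators for general designs, with or without interference. They call such an estimator admissible if no other conservative estimator is uniformly less biased, and they characterize admissibility by a semidefinite program. In this theory, however, the competitors have to be quadratic forms in the data. The same restriction underlies the optimality and admissibility results in \cite{MDR}, \cite{PW}, and \cite{KR}.

As far as we know, it has remained open, even for Neyman's own estimator, whether a \emph{non-quadratic} competitor can be uniformly less biased. One might well expect so, since the non-quadratic estimators of \cite{Robins} and \cite{AGL} improve on Neyman's asymptotically. We show that the answer is no, and not only for Neyman's estimator: with unrestricted outcomes, a quadratic estimator that cannot be improved by a quadratic one cannot be improved at all. The word `quadratic' can thus be deleted from the description of the competitors in the admissibility results just cited. It does \emph{not} follow that one may confine attention to quadratic estimators, as there are admissible estimators of other forms.

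Our use of finitely supported measures is in the spirit of \cite{PP}. They prove that a regression estimator which is unbiased under all error distributions with mean zero and positive definite covariance matrix is linear. To obtain this at every point, and not merely almost everywhere, they compare tailor-made discrete distributions that have atoms at prescribed points and are padded with further mass so as to stay inside the model. We compare distributions of the potential outcomes, in the general case built from Gaussian ones. Given any point, we construct two measures that the design cannot tell apart. One has an atom at the given point, while the other sits (almost) where the estimator is unbiased and hence leaves no room for improvement.

Section \ref{frame} introduces the notation. Section \ref{ney} treats experiments without interference, where the two measures can be written down directly. Section \ref{gen} contains the main result, and Section \ref{hms} draws the consequences for optimized variance bounds. Section \ref{restr} deals with restricted outcomes. Two appendices contain the counterexamples.

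\section{The Framework\label{frame}}

Let $\theta\in\Theta\subseteq\R^K$ be a nonrandom vector of potential outcomes. The design draws an assignment $Z$ from a finite set $\cZ$, where $z\in\cZ$ has known probability $p_z>0$. We observe $Z$ and $L_Z\theta$, where each $L_z$ is a known matrix with $K$ columns. We speak of a \emph{coordinate design} if each $L_z$ simply selects some of the coordinates of $\theta$. This is the setting of \cite{HMS}. It covers survey sampling, experiments without interference, and experiments with interference described by exposure mappings as in \cite{AS}. More general matrices $L_z$ arise when the potential outcomes obey linear restrictions and $\theta$ collects the free parameters.

An \emph{estimator} $\hat V$ is a family of real-valued functions $\hat V_z$, $z\in\cZ$. Its expectation is
\begin{equation}\label{expect}
E_\theta\hat V=\sum_{z\in\cZ}p_z\hat V_z(L_z\theta).
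\end{equation}
Functions of $\theta$ of the form (\ref{expect}) are called \emph{estimable}; they form a vector space. An estimator is \emph{regular} if each $\hat V_z$ is Borel-measurable and bounded in absolute value by a polynomial. It is \emph{quadratic} if each $\hat V_z$ is a quadratic form. The expectations of quadratic estimators are the functions $\theta'Q\theta$ with $Q$ in
\[
\cQ=\Big\{\sum_{z}L_z'C_zL_z:\ C_z\text{ symmetric}\Big\}.
\]
In a coordinate design, $\cQ$ consists of the symmetric matrices whose $(k,l)$-th entry is zero whenever $\theta_k$ and $\theta_l$ are never observed together. Within the space of symmetric matrices, equipped with the trace inner product,
\begin{equation}\label{perp}
\cQ^\perp=\{\Sigma:\ L_z\Sigma L_z'=0\text{ for every }z\in\cZ\}.
\end{equation}

The quantity to be estimated is a real-valued function $v(\theta)$, typically the variance of a point estimator. An estimator $\hat V$ is \emph{conservative} if its bias $b(\theta)=E_\theta\hat V-v(\theta)$ is nonnegative on $\Theta$. It is \emph{dominated} by $\tilde V$ if $\tilde V$ is conservative and $E_\theta\tilde V\le E_\theta\hat V$ on $\Theta$, with strict inequality somewhere. It is \emph{admissible} in a class of estimators if no member of the class dominates it.\footnote{As in \cite{HMS}, estimators are compared by their bias, not by their mean squared error. Competitors may take negative values, which only strengthens the admissibility results.} Thus $\hat V-\hat G$ dominates $\hat V$ if and only if $g(\theta)=E_\theta\hat G$ is not identically zero and satisfies
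\begin{equation}\label{improve}
0\le g(\theta)\le b(\theta)\quad\text{for every }\theta\in\Theta.
\end{equation}

For finite measures $\mu$ and $\nu$ on $\R^K$ we write $\mu\sim\nu$ if they have the same image under $L_z$ for every $z\in\cZ$. By (\ref{expect}),
\begin{equation}\label{match}
\mu\sim\nu\quad\text{implies}\quad\int E_\theta\hat G\,d\mu(\theta)=\int E_\theta\hat G\,d\nu(\theta).
\end{equation}
This holds for \emph{every} estimator $\hat G$ if both measures have finite support in $\Theta$. It holds for every \emph{regular} $\hat G$ if both measures have finite moments of all orders. Finally, $\delta_a$ denotes point mass at $a$, and $\succeq$ denotes Loewner order.

\section{The Neyman Case\label{ney}}

Suppose there are $n$ units, and unit $i$ has potential outcomes $y_i(1)\in\mathcal Y_1$ and $y_i(0)\in\mathcal Y_0$. The sets $\mathcal Y_1,\mathcal Y_0\subseteq\R$ are arbitrary, and $\Theta=(\mathcal Y_1\times\mathcal Y_0)^n$. Under the assignment $z\in\{0,1\}^n$ we observe $y_1(z_1),\ldots,y_n(z_n)$.

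In a completely randomized experiment with group sizes $n_1,n_0\ge2$, the difference in means has variance
\[
v(\theta)=S_1^2/n_1+S_0^2/n_0-S_\tau^2/n.
\]
Here $S_1^2$, $S_0^2$, and $S_\tau^2$ are the variances (with divisor $n-1$) of the $y_i(1)$, the $y_i(0)$, and the effects $\tau_i=y_i(1)-y_i(0)$. Neyman's estimator is $\hat V_{Ney}=s_1^2/n_1+s_0^2/n_0$, where $s_1^2$ and $s_0^2$ are the sample variances in the two groups. Its bias is $S_\tau^2/n$.

The idea that nothing is gained from non-quadratic estimators can be made precise in two ways. In both assertions we take $\mathcal Y_1=\mathcal Y_0$.

\bigskip

\textbf{Assertion 1:} $\hat V_{Ney}$ is admissible in the class of all estimators.

\bigskip

\textbf{Assertion 2:} For every conservative estimator there is a conservative quadratic estimator whose bias is nowhere larger.

\bigskip

Assertion 2 is \emph{false}; see Example \ref{EX1} in Appendix \ref{A}. Assertion 1 is true, and is a special case of the next theorem. Let $\psi$ be a bijection from $\mathcal Y_1$ onto $\mathcal Y_0$. For $J\subseteq\{1,\ldots,n\}$, let $\theta^J$ be obtained from $\theta$ by replacing $(y_i(1),y_i(0))$ with $(\psi^{-1}(y_i(0)),\psi(y_i(1)))$ for every $i\in J$. [If $\psi$ is the identity, the units in $J$ just swap their two potential outcomes.]

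\begin{theorem}\label{swap}
Let the distribution of $Z$ on $\{0,1\}^n$ and the function $v$ be arbitrary. Suppose $\hat V$ is conservative, and has zero bias whenever $y_i(0)=\psi(y_i(1))$ for all $i$. Then every conservative estimator $\tilde V$ satisfies
\begin{equation}\label{avg}
\sum_{J}E_{\theta^J}\tilde V\ \ge\ \sum_{J}E_{\theta^J}\hat V\quad\text{for every }\theta\in\Theta,
\end{equation}
the sums extending over all subsets $J$. In particular, $\hat V$ is admissible in the class of all estimators.
\end{theorem}

\textbf{Proof:} Fix $\theta$. Write $(x_i,y_i)$ for the potential outcomes of unit $i$, and set $x_i^*=\psi^{-1}(y_i)$ and $y_i^*=\psi(x_i)$. We define two distributions on $\Theta$, under each of which the units are independent. Under $\nu$, unit $i$ has outcomes $(x_i,y_i)$ or $(x_i^*,y_i^*)$, each with probability $1/2$. Under $\mu$, it has outcomes $(x_i,y_i^*)$ or $(x_i^*,y_i)$, each with probability $1/2$.

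Every single potential outcome has the same law under $\mu$ as under $\nu$, and an assignment reveals only one outcome per unit. Hence $\mu\sim\nu$. On the support of $\mu$ the estimator $\hat V$ is unbiased, so that $\tilde V-\hat V$ has nonnegative expectation there. Applying (\ref{match}) to $\tilde V-\hat V$ and noting that $\nu=2^{-n}\sum_J\delta_{\theta^J}$ gives (\ref{avg}). If the expectation of $\tilde V$ is nowhere larger than that of $\hat V$, then (\ref{avg}) forces equality term by term, and in particular for $J=\emptyset$. $\blacksquare$

\begin{remark}
(i) Taking $\psi$ to be the identity proves Assertion 1 for any set of outcomes, including binary ones. It also gives the admissibility of the stratified version of $\hat V_{Ney}$ and of the usual estimator for matched pairs, both of which are conservative and are unbiased when all effects are zero.

(ii) \cite{PW} consider the family $\alpha_1s_1^2/n_1+\alpha_0s_0^2/n_0$ with $\alpha_1,\alpha_0>0$. With $\pi_j=n_j/n$, they show that the members satisfying $\pi_0/\alpha_1+\pi_1/\alpha_0=1$ are admissible within this family. Put $\lambda=(\alpha_1-\pi_0)/\pi_1>0$. The bias of such a member is $(n\lambda)^{-1}$ times the variance of the numbers $\lambda y_i(1)-y_i(0)$. Theorem \ref{swap} with $\mathcal Y_1=\mathcal Y_0=\R$ and $\psi(x)=\lambda x$ shows that it is admissible among all estimators.

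(iii) There is no conflict with \cite{Robins} or \cite{AGL}, whose guarantees are asymptotic. By (\ref{avg}), an exactly conservative estimator can gain on $\hat V_{Ney}$ at $\theta$ only by losing at least as much, in total, at the populations $\theta^J$.
\end{remark}

\section{The General Case\label{gen}}

We now allow for arbitrary matrices $L_z$, and we take $\Theta=\R^K$ in this section and the next. The analogue of Assertion 1 is as follows.

\bigskip

\textbf{Assertion 3:} A conservative quadratic estimator that is admissible among quadratic estimators is admissible among all estimators.

\bigskip

The bias of such an estimator vanishes on a linear subspace that need have nothing to do with individual units, so there is in general nothing to swap. We shall nevertheless show that Assertion 3 is true for every coordinate design. For other designs it is true if the competitors are regular, and Appendix \ref{B} shows that some such proviso is needed.

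For a linear subspace $N\subseteq\R^K$, let $q(\theta)$ denote the squared Euclidean distance from $\theta$ to $N$. We call $N$ \emph{irrefutable} if no nonzero $Q\in\cQ$ with $Q\succeq0$ has $N$ in its kernel.

\begin{theorem}\label{main}
Let $\hat V$ be a conservative estimator whose bias satisfies
\begin{equation}\label{comp}
c_1q(\theta)\le b(\theta)\le c_2q(\theta)\quad\text{for every }\theta\in\R^K,
\end{equation}
for some linear subspace $N$ and constants $0<c_1\le c_2<\infty$. Then the following are equivalent:

(a) $\hat V$ is not dominated by $\hat V-\hat G$ for any regular estimator $\hat G$.

(b) $\hat V$ is not dominated by $\hat V-\hat G$ for any quadratic estimator $\hat G$.

(c) $N$ is irrefutable.

(d) There are a matrix $\Gamma_0\succeq0$ with column space contained in $N$ and a positive definite matrix $\Gamma$ such that $L_z\Gamma_0L_z'=L_z\Gamma L_z'$ for every $z\in\cZ$.

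\noindent In a coordinate design these statements are also equivalent to:

(e) $\hat V$ is admissible in the class of all estimators.
\end{theorem}

Condition (\ref{comp}) holds with $N=\ker M$ whenever the bias is a quadratic form $\theta'M\theta$. This is so if $\hat V$ is quadratic and $v$ is the variance, or the mean squared error, of a linear estimator of a linear function of $\theta$. For quadratic $\hat V$, statement (b) is admissibility among quadratic estimators, and the implication from (b) to (e) is Assertion 3.

We begin with the part that is linear algebra. It is a theorem of the alternative of the kind familiar from matrix completion problems (cf.~\cite{Grone}).

\begin{lemma}\label{alt}
Statement (c) implies statement (d).
\end{lemma}

\textbf{Proof:} If $N=\R^K$, take $\Gamma_0=\Gamma=I_K$. Otherwise let $\mathcal S$ be the space of symmetric matrices that have $N$ in their kernel. By (c), the compact convex set $\{Q\in\mathcal S:Q\succeq0,\ \tr Q=1\}$ does not meet the subspace $\cQ\cap\mathcal S$. Separating the two yields a symmetric $F\in(\cQ\cap\mathcal S)^\perp$ with $w'Fw>0$ for every nonzero $w\in N^\perp$.

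Since $(\cQ\cap\mathcal S)^\perp=\cQ^\perp+\mathcal S^\perp$, we can write $F=\Sigma+F_1$ with $\Sigma\in\cQ^\perp$ and $F_1\in\mathcal S^\perp$. For $w\in N^\perp$ we have $ww'\in\mathcal S$, and thus $w'\Sigma w=w'Fw$. Hence $\Sigma$ is positive definite on $N^\perp$. Let $\Pi_N$ be the orthogonal projection onto $N$. Taking the Schur complement of the block belonging to $N^\perp$ shows that $\Gamma=\lambda\Pi_N+\Sigma$ is positive definite for large $\lambda>0$. Set $\Gamma_0=\lambda\Pi_N$ and use (\ref{perp}). $\blacksquare$

\bigskip

The lemma already gives a weak form of the theorem. The centered Gaussian distributions with covariance matrices $\Gamma_0$ and $\Gamma$ are related by $\sim$, and the first one is concentrated on $N$. If $\hat G$ is regular and its expectation $g$ satisfies (\ref{improve}), then (\ref{match}) shows that $g=0$ Lebesgue almost everywhere. This does not prove admissibility. The exceptional set might contain all populations with integer-valued outcomes, and a competitor can look for such features in the data.\footnote{The same distinction separates the almost everywhere linearity in \cite{Portnoy} from the linearity in \cite{PP}.} We therefore need a pair of measures with an atom at a prescribed point.

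Let $\mathfrak M$ be the set of finite nonnegative Borel measures on $\R^K$ that have finite moments of all orders.

\begin{proposition}\label{atom}
Suppose (d) holds. For every $a\in\R^K$ and $\eta>0$ there exist $\mu,\nu\in\mathfrak M$ such that
\begin{equation}\label{pair}
\mu\sim\nu,\qquad\nu(\{a\})\ge1,\qquad\int q\,d\mu\le\eta.
\end{equation}
In a coordinate design, $\mu$ and $\nu$ can be chosen to have finite support.
\end{proposition}

\textbf{Proof:} For $\rho\in\mathfrak M$ define
\[
c(\rho)=\inf\Big\{\int q\,d\mu:\ \mu,\nu\in\mathfrak M,\ \mu\sim\nu,\ \nu\ge\rho\Big\}.
\]
The functional $c$ is nonnegative, monotone, subadditive, and positively homogeneous. The choice $\mu=\nu=\rho$ gives $c(\rho)\le\int q\,d\rho$. Moreover,
\begin{equation}\label{inv}
\rho\sim\tilde\rho\quad\text{implies}\quad c(\rho)=c(\tilde\rho),
\end{equation}
because a pair $(\mu,\nu)$ that is feasible for $\tilde\rho$ gives the feasible pair $(\mu,\nu-\tilde\rho+\rho)$ for $\rho$, and vice versa.

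We show that $c(\rho)=0$ for every Gaussian distribution $\rho$, degenerate or not. For $\rho=\delta_a$ this is the first claim. We use downward induction on the dimension of the support. Let $\rho$ have support $x+H$, where $H$ is a linear subspace of dimension $d$. Assume that $c$ vanishes on all Gaussian distributions whose support has dimension larger than $d$. [For $d=K$ this assumption is void.] Define
\[
\cZ_1=\{z\in\cZ:\ker L_z\subseteq H\},\qquad\cZ_2=\cZ\setminus\cZ_1.
\]

\textbf{Step 1:} We show that the assignments in $\cZ_2$ can be ignored. Let each of $\rho_1$ and $\rho_2$ be either the zero measure or a Gaussian distribution with support $x+H$. Suppose they have the same image under $L_z$ for every $z\in\cZ_1$. We claim that $c(\rho_1)=c(\rho_2)$.

For $z\in\cZ_2$ choose $u_z\in\ker L_z$ with $u_z\notin H$, and let $\gamma_z$ be the centered Gaussian distribution with covariance matrix $u_zu_z'$. Consider the signed measure
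\begin{equation}\label{conv}
(\rho_1-\rho_2)\ast\prod_{z\in\cZ_2}(\delta_0-\gamma_z),
\end{equation}
where the product is a convolution product. The image of a convolution under a linear map is the convolution of the images. For $z\in\cZ_1$ the image of $\rho_1-\rho_2$ under $L_z$ is zero, and for $z\in\cZ_2$ the image of $\delta_0-\gamma_z$ is zero. Hence (\ref{conv}) has image zero under every $L_z$.

Multiplying out, (\ref{conv}) equals $\rho_1-\rho_2+\kappa_1-\kappa_2$. Here $\kappa_1$ and $\kappa_2$ are finite (possibly empty) sums of measures $\rho_j\ast\gamma_{z_1}\ast\cdots\ast\gamma_{z_r}$ with $r\ge1$. Each of these is zero or is a Gaussian distribution whose support has dimension larger than $d$, since $u_{z_1}\notin H$. Thus $c(\kappa_1)=c(\kappa_2)=0$. As $\rho_1+\kappa_1\sim\rho_2+\kappa_2$, relation (\ref{inv}) gives
\[
c(\rho_1)\le c(\rho_1+\kappa_1)=c(\rho_2+\kappa_2)\le c(\rho_2).
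\]
The reverse inequality follows by symmetry, which proves the claim.

If $\cZ_1$ is empty, the choice $\rho_1=\rho$ and $\rho_2=0$ already yields $c(\rho)=0$. In the next two steps we hence assume that $\cZ_1$ is not empty.

\textbf{Step 2:} Let $R$ be a matrix of full row rank with kernel $H$. For a positive definite $K\times K$ matrix $C$, let $\rho[C]$ be the Gaussian distribution with mean and covariance matrix
\begin{equation}\label{cond}
CR'(RCR')^{-1}Rx\qquad\text{and}\qquad C-CR'(RCR')^{-1}RC.
\end{equation}
This is the conditional law of $\xi\sim\mathcal N(0,C)$ given $R\xi=Rx$, and its support is $x+H$. [If $H=\R^K$, all terms involving $R$ are to be read as zero.] For $z\in\cZ_1$ we have $\ker L_z\subseteq\ker R$, and so $R=R_zL_z$ for some matrix $R_z$. Substituting this into (\ref{cond}) shows that the image of $\rho[C]$ under $L_z$ depends on $C$ only through $L_zCL_z'$.

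For $\varepsilon>0$ set $\rho_\varepsilon=\rho[\Gamma+\varepsilon I_K]$ and $\tilde\rho_\varepsilon=\rho[\Gamma_0+\varepsilon I_K]$. By (d), these two distributions have the same image under $L_z$ for every $z\in\cZ_1$. Step 1 therefore gives
\[
c(\rho_\varepsilon)=c(\tilde\rho_\varepsilon)\le\int q\,d\tilde\rho_\varepsilon.
\]
Let $\Pi$ be the orthogonal projection onto $N^\perp$, so that $q(\theta)=\|\Pi\theta\|^2$ and $\Pi\Gamma_0=0$. Since $\cZ_1$ is not empty, (d) implies $R\Gamma_0R'=R\Gamma R'$, which is positive definite. By (\ref{cond}), the mean of $\Pi\theta$ under $\tilde\rho_\varepsilon$ is
\[
\varepsilon\,\Pi R'\big(R\Gamma R'+\varepsilon RR'\big)^{-1}Rx=O(\varepsilon),
\]
and its covariance matrix is at most $\varepsilon\Pi$ in Loewner order. Consequently $c(\rho_\varepsilon)\to0$ as $\varepsilon\to0$.

\textbf{Step 3:} Let $f$, $f_\varepsilon$, and $f_0$ be the continuous densities of $\rho$, $\rho_\varepsilon$, and $\rho[\Gamma]$ with respect to Lebesgue measure $m$ on $x+H$. [For $d=0$, let $m=\delta_x$.] Because $\Gamma$ is positive definite, $f_0$ is positive and $f_\varepsilon\to f_0$ pointwise. For every $t>0$ we have $f\le tf_\varepsilon+(f-tf_\varepsilon)^+$, and thus
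\[
c(\rho)\le t\,c(\rho_\varepsilon)+\int q\,(f-tf_\varepsilon)^+\,dm.
\]
The integrand is bounded by the integrable function $qf$. Letting first $\varepsilon\to0$ and then $t\to\infty$, dominated convergence yields $c(\rho)=0$. This completes the induction.

\textbf{Step 4:} Consider a coordinate design, and choose $\mu$ and $\nu$ satisfying (\ref{pair}) with $\eta/2$ in place of $\eta$. For $r\in\mathbb N$, form the finite set consisting of the coordinates of $a$ and of the multiples of $1/r$ in $[-r,r]$. Let $\phi_r:\R^K\to\R^K$ round each coordinate to the nearest point of this set, ties being broken downwards. Let $\mu_r$ and $\nu_r$ be the images of $\mu$ and $\nu$ under $\phi_r$; they have finite support.

In a coordinate design $L_z\phi_r(\theta)$ is a Borel function of $L_z\theta$, so $\mu_r\sim\nu_r$. From $\phi_r(a)=a$ we get $\nu_r(\{a\})\ge1$. Finally, $\phi_r(\theta)\to\theta$ and $\|\phi_r(\theta)\|\le2\|\theta\|$, whence $\int q\,d\mu_r\to\int q\,d\mu$. The pair $(\mu_r,\nu_r)$ hence satisfies (\ref{pair}) for large $r$. $\blacksquare$

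\bigskip

\textbf{Proof of Theorem \ref{main}:} Clearly (e) implies (a), and (a) implies (b). If (c) fails, there is a nonzero $Q\in\cQ$ with $Q\succeq0$ and $N\subseteq\ker Q$. Then $\theta'Q\theta\le\|Q\|q(\theta)$, where $\|Q\|$ is the spectral norm. Thus $g(\theta)=c_1\theta'Q\theta/\|Q\|$ satisfies (\ref{improve}), and (b) fails. By Lemma \ref{alt}, (c) implies (d).

Now assume (d), and let $\hat G$ be a regular estimator whose expectation $g$ satisfies (\ref{improve}). For $a\in\R^K$ and $\eta>0$, take $\mu$ and $\nu$ from Proposition \ref{atom}. By (\ref{match}) and (\ref{comp}),
\[
0\le g(a)\le\int g\,d\nu=\int g\,d\mu\le c_2\eta.
\]
Since $a$ and $\eta$ were arbitrary, $g$ vanishes identically, which is (a). In a coordinate design we may take $\mu$ and $\nu$ with finite support. The same chain of inequalities then holds for every estimator $\hat G$, which gives (e). $\blacksquare$

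\begin{remark}
(i) The passage from (c) to (a) and (e) uses only the upper bound in (\ref{comp}). Statement (e) involves no condition on the competitors, not even measurability.

(ii) The point estimator need not be linear. Let $\hat\tau$ be any unbiased estimator of a linear function $\tau(\theta)$, for example a cross-fitted one. Its variance is $E_\theta\hat\tau^2-\tau(\theta)^2$. If $\hat J$ is a quadratic estimator with $E_\theta\hat J\le\tau(\theta)^2$ for all $\theta$, then $\hat\tau^2-\hat J$ is conservative and has a quadratic bias. Theorem \ref{main} decides whether it is admissible, and the answer does not depend on $\hat\tau$.

(iii) Proving admissibility stratum by stratum has a precedent in \cite{GJ}, who treat the Horvitz-Thompson point estimator by induction on the number of nonzero coordinates. The convolution (\ref{conv}) is an averaged form of the familiar mixed differences that annihilate sums of ridge functions.
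\end{remark}

\section{The Results in \protect\cite{HMS}\label{hms}}

Suppose now that $v(\theta)=\theta'A\theta$ for a symmetric matrix $A$. The biases of the conservative quadratic estimators are then the forms $\theta'M\theta$ with $M$ in
\[
\mathcal M=\{M\succeq0:\ A+M\in\cQ\}.
\]
\cite{HMS} test a given $M$ for admissibility by searching for a nonzero $Q\in\cQ$ with $0\preceq Q\preceq M$. By Theorem \ref{main}, this semidefinite program is an exact test of admissibility among \emph{all} estimators. They also propose to minimize over $\mathcal M$ an objective that is strictly increasing in Loewner order. A minimizer obviously passes the test, and so it is admissible among all estimators. The same upgrade applies to the estimator that \cite{KR} prove to be admissible among quadratic-form estimators.

One may further ask whether the optimal \emph{value} of the program can be beaten. Let $\mathcal L$ be a nonempty compact convex set of nonnegative definite matrices, and consider the objective $\max_{\Lambda\in\mathcal L}\tr(\Lambda M)$. Suitable choices of $\mathcal L$ give the Schatten norms of $M$ as well as the linear objectives $\tr(\Lambda M)$. Since $\tr(\Lambda M)$ is the average bias under $\mathcal N(0,\Lambda)$, the objective extends to non-quadratic estimators.

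\begin{theorem}\label{value}
Suppose $\bigcap_z\ker L_z=\{0\}$. The bias $b$ of every regular conservative estimator satisfies
\[
\sup_{\Lambda\in\mathcal L}\int b\,d\mathcal N(0,\Lambda)\ \ge\ \inf_{M\in\mathcal M}\max_{\Lambda\in\mathcal L}\tr(\Lambda M).
\]
\end{theorem}

\textbf{Proof:} Denote the right-hand side by $r$. The set $\mathcal M$ is convex, and it contains the positive definite matrix $t\sum_zL_z'L_z-A$ for large $t$. By the minimax theorem for a bilinear function on two convex sets, one of them compact (\cite{Sion}), there is a $\Lambda\in\mathcal L$ with $\inf_{M\in\mathcal M}\tr(\Lambda M)=r$.

This last semidefinite program is strictly feasible and bounded below. Its dual therefore has the same value and attains it (\cite{VB}, Theorem 3.1). That is, there is a $\Sigma\in\cQ^\perp$ with $\Lambda+\Sigma\succeq0$ and $\tr(\Sigma A)=r$. By (\ref{perp}) we have $\mathcal N(0,\Lambda)\sim\mathcal N(0,\Lambda+\Sigma)$. Using (\ref{match}) and conservativeness,
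\[
\int b\,d\mathcal N(0,\Lambda)=\int E_\theta\hat V\,d\mathcal N(0,\Lambda+\Sigma)-\tr(\Lambda A)\ge\tr((\Lambda+\Sigma)A)-\tr(\Lambda A)=r.\qquad\blacksquare
\]

In particular, take $\mathcal L=\{\Lambda\succeq0:\tr\Lambda=1\}$. It follows that no regular conservative estimator has a smaller worst-case relative bias $\sup_{\theta\ne0}b(\theta)/\|\theta\|^2$ than the best quadratic one.

\section{Restricted Outcomes\label{restr}}

Theorem \ref{swap} allows for restricted outcomes, whereas Theorem \ref{main} assumes $\Theta=\R^K$. This raises the question whether the following is true.

\bigskip

\textbf{Assertion 4:} Assertion 3 holds for coordinate designs with $\Theta=[-1,1]^K$.

\bigskip

It is not. Example \ref{EX2} in Appendix \ref{A} exhibits a quadratic estimator that is admissible among all polynomial estimators and yet is dominated. What survives for every $\Theta$ is the method of proof: pairs of finitely supported measures always decide admissibility among all estimators. The next result is a discrete version of the duality for marginal problems (cf.~\cite{Kellerer}), and it applies to non-quadratic estimators as well.

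\begin{theorem}\label{dual}
Let $\Theta\subseteq\R^K$ and the design be arbitrary, let $\hat V$ be conservative with bias $b$, and let $a\in\Theta$. The maximum of $g(a)$ over all estimable $g$ satisfying (\ref{improve}) equals the infimum of $\int b\,d\mu$ over all finitely supported nonnegative measures $\mu,\nu$ on $\Theta$ with $\mu\sim\nu$ and $\nu(\{a\})\ge1$. Hence $\hat V$ is admissible among all estimators if and only if this infimum is zero for every $a\in\Theta$.
\end{theorem}

\textbf{Proof:} For any such $g$, $\mu$, and $\nu$ we have $g(a)\le\int g\,d\nu=\int g\,d\mu\le\int b\,d\mu$. It remains to find a $g$ for which $g(a)$ is at least the infimum.

Let $\mathcal F$ be the space of finitely supported signed measures on $\Theta$, and let $\mathcal F_0$ be the subspace of those with image zero under every $L_z$. The functional
\[
s(\rho)=\inf_{\kappa\in\mathcal F_0}\int b\,d(\rho+\kappa)^+
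\]
is finite and sublinear on $\mathcal F$, and it vanishes on $\mathcal F_0$. For $\kappa\in\mathcal F_0$, the measures $\mu=(\delta_a+\kappa)^+$ and $\nu=\mu-\kappa$ satisfy $\mu\sim\nu$ and $\nu\ge\delta_a$. So $s(\delta_a)$ is at least the infimum in the theorem.

By the Hahn-Banach Theorem there is a linear functional $\ell\le s$ with $\ell(\delta_a)=s(\delta_a)$. Put $g(\theta)=\ell(\delta_\theta)$. Then $g(\theta)\le s(\delta_\theta)\le b(\theta)$ and $-g(\theta)\le s(-\delta_\theta)=0$. Since $\ell$ vanishes on $\mathcal F_0$, it factors through the linear map that sends $\rho$ to the family of its images under the $L_z$. Extending the factor linearly, we obtain linear functionals $\ell_z$ with $g(\theta)=\sum_z\ell_z(\delta_{L_z\theta})$. Thus $g$ is estimable. $\blacksquare$

\bigskip

For finite $\Theta$ this criterion is a linear program. For uncountable $\Theta$ the improvement furnished by the proof need not be measurable.

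\appendix

\section{Appendix: Counterexamples\label{A}}

Both examples use the notation of Section \ref{ney}.

\begin{example}\label{EX1}
Consider complete randomization with $n_1,n_0\ge4$ and $\mathcal Y_1=\mathcal Y_0=\R$. Set
\[
d_{ij}=|y_i(1)-y_j(1)|-|y_i(0)-y_j(0)|,
\]
and let $u(\theta)$ be the average of $d_{ij}d_{kl}$ over all quadruples of distinct indices. Multiplying out $d_{ij}d_{kl}$ gives four terms, each involving one potential outcome of each of four distinct units. Every such term is observed with positive probability, so inverse probability weighting yields an unbiased estimator $\hat U$ of $u$.

We have $|d_{ij}|\le|\tau_i-\tau_j|$, and the average of $(\tau_i-\tau_j)^2$ over $i\ne j$ is $2S_\tau^2$. Hence $|u|\le2S_\tau^2$. The estimator
\[
\hat V=\hat V_{Ney}-\hat U/(2n)
\]
is therefore conservative, and it is unbiased whenever the effects are constant. By Theorem \ref{swap} it is admissible among all estimators.

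Its expectation is not a polynomial: if all $y_i(0)$ are zero and the $y_i(1)$ are $t,1,0,\ldots,0$, then $u$ is a positive multiple of $|t|$. A conservative quadratic estimator with nowhere larger bias would, by admissibility, have the same expectation as $\hat V$. This is impossible, and so Assertion 2 is false.
\end{example}

\begin{example}\label{EX2}
Let $Z_1,\ldots,Z_n$ be independent fair coin flips, and let $\Theta=[-1,1]^{2n}$. Write $x_i=y_i(1)$ and $y_i=y_i(0)$. The Horvitz-Thompson estimator of the average effect has variance $n^{-2}\sum_i(x_i+y_i)^2$. The quadratic estimator
\[
\hat V=n^{-2}\sum_i\big(3Z_ix_i^2+6(1-Z_i)y_i^2\big)
\]
has bias $b(\theta)=(2n^2)^{-1}\sum_i(x_i-2y_i)^2$.

Apply Theorem \ref{swap} with $\mathcal Y_1=[-1,1]$, $\mathcal Y_0=[-1/2,1/2]$, and $\psi(x)=x/2$. It shows that every estimable $g$ satisfying (\ref{improve}) vanishes on $(\mathcal Y_1\times\mathcal Y_0)^n$. A polynomial with this property is zero, so no polynomial estimator dominates $\hat V$. However, $|x_i-2y_i|\ge(2|y_i|-1)^+$ on $\Theta$. Thus the nonzero estimable function
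\[
g(\theta)=(2n^2)^{-1}\sum_i\big((2|y_i|-1)^+\big)^2
\]
satisfies (\ref{improve}), and Assertion 4 is false.
\end{example}

\section{Appendix: Dropping the Regularity Assumption on the Estimators\label{B}}

We show that statement (e) cannot be added to Theorem \ref{main} for general matrices $L_z$. The obstruction comes from irregular solutions of Cauchy's equation, which \cite{PP} exclude by measurability.

Let $t_1,\ldots,t_7$ be real numbers that are algebraically independent over $\mathbb Q$. Identify $\theta\in\R^3$ with the polynomial $P(t)=\theta_1+\theta_2t+\theta_3t^2$, and write $\dot P$ for its derivative. Let $Z$ be uniform on $\{1,\ldots,7\}$, and suppose we observe $P(t_Z)$. By Lagrange interpolation, $\tau(\theta)=\dot P(t_1)$ has a linear unbiased estimator $\hat\tau$. The estimator $\hat V=\hat\tau^2$ of its variance has bias $\tau(\theta)^2$.

\begin{proposition}
In this design $\hat V$ is admissible among regular estimators, but it is dominated by an estimator that is not regular.
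\end{proposition}

\textbf{Proof:} The nonnegative quadratic forms vanishing on $N=\{\tau=0\}$ are multiples of $\tau^2$. Suppose $\dot P(t_1)^2=\sum_zc_zP(t_z)^2$ for all $P$. By polarization, $\dot P(t_1)\dot T(t_1)=\sum_zc_zP(t_z)T(t_z)$ for all polynomials $P$ and $T$ of degree at most two. The choice $P=T=t-t_1$ gives $\sum_zc_z(t_z-t_1)^2=1$. The choice $P=(t-t_1)^2$ and $T=1$ shows that the same sum is zero. This contradiction shows that $N$ is irrefutable, and Theorem \ref{main} gives the first claim.

For the second claim it suffices to show that $\tau^2$ is estimable. By algebraic independence there are additive maps $D_i:\R\to\R$ with $D_i(xy)=xD_i(y)+yD_i(x)$ and $D_i(t_z)=\mathbf 1\{i=z\}$ (see \cite{Kuczma}, Chapter 14). Let $P_i$ be the polynomial obtained by applying $D_i$ to the coefficients of $P$. Then
\[
D_i(P(t_z))=P_i(t_z)+\mathbf 1\{i=z\}\dot P(t_z).
\]
Each product $D_i(P(t_z))D_j(P(t_z))$ is a function of $P(t_z)$, and hence is estimable.

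For the five or more indices $z\notin\{i,j\}$ this product equals $P_i(t_z)P_j(t_z)$. Since $P_iP_j$ has degree at most four, interpolation shows that $P_i(t)P_j(t)$ is estimable for every $t$. Taking $i=1$ and $j=z\ne1$, we now see that $P_1(t_z)\dot P(t_z)$ is estimable for $z=2,\ldots,7$. Since $P_1\dot P$ has degree at most three, $P_1(t_1)\dot P(t_1)$ is estimable too. Finally,
\[
\tau^2=\big(D_1(P(t_1))\big)^2-P_1(t_1)^2-2P_1(t_1)\dot P(t_1),
\]
and all three terms on the right are estimable. $\blacksquare$

\bigskip

In view of Theorem \ref{dual}, the measures in Proposition \ref{atom} thus cannot always be chosen with finite support. For designs other than coordinate designs we have not determined whether Borel-measurability of the competitors, without the growth condition, suffices in Theorem \ref{main}.

\end{document}
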